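\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\newtheorem{itheorem}{Theorem}
\newtheorem{iprop}[itheorem]{Proposition}
\newtheorem{icor}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tfm}{\widetilde{\mathfrak{m}}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\rl}{\mathrm{r}_\ell}
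\newcommand{\Z}{\mathrm{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\wh}{\widehat}

\title{On modular Braverman--Kazhdan $L$-factors of inner forms of $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

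Let $\F$ be a non-archimedean local field and $\ell$ a prime different from its residue characteristic. Droschl has determined the Godement--Jacquet $L$-factor of each irreducible $\fl$-representation $\pi$ of an inner form of $\gl_n(\F)$. We pass from the standard representation of the dual group to an arbitrary algebraic representation $r$. The integral-valued functions in a Braverman--Kazhdan Schwartz space give zeta integrals modulo $\ell$, and hence a factor $L(\pi,r,T)$, which is the Godement--Jacquet factor when $r$ is standard. For all inner forms and all $\ell$ we compute this factor for every $r$ if $\pi$ has $\square$-irreducible cuspidal support, and for every $\pi$ if $r$ is the standard or the tensor product representation. For split groups we compute it for every $\pi$ and every $r$ once $\ell$ exceeds an explicit bound independent of $\F$, and we show that the formula needs such a bound.

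\tableofcontents

\section{Introduction}
Let $\F$ be a non-archimedean local field whose residue field has characteristic $p$ and cardinality $q$, and let $\D$ be a central division algebra over $\F$ of dimension $d^2$. Godement and Jacquet \cite{GJ} obtain the standard $L$-factor of an irreducible complex representation of $\gl_n(\D)$ by integrating its matrix coefficients against Schwartz functions on $M_n(\D)$. M\'inguez \cite{Min} carried their construction over to $\fl$, $\ell\neq p$. Poles may then disappear under reduction modulo $\ell$, and he computed the factor for banal representations. Droschl \cite{Dr1} computed it for all irreducible representations, and showed that for $\D=\F$ it is the $L$-factor of the $\mathrm C$-parameter of Kurinczuk and Matringe \cite{KM2}.

Beyond the standard factor, the modular theory has mostly relied on Whittaker models. Rankin--Selberg factors of generic pairs are computed in \cite{KM1}. In \cite{Dr2} they are computed for arbitrary pairs, after replacing each irreducible representation by a standard module of Whittaker functions. Both papers assume $\D=\F$. For complex coefficients, Braverman and Kazhdan \cite{BK} proposed that the Godement--Jacquet integral should give the factor attached to any representation $r$ of the dual group, if one changes the Schwartz space. See \cite{BBFK} for a geometric approach, and \cite{Getz}, \cite{HY} for spectral constructions, which are unconditional for general linear groups. The purpose of this paper is to extend Droschl's theorem to these zeta integrals.

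We need some notation to state the results. Let
\[G=\prod_i\gl_{n_i}(\D_i),\qquad \wh G=\prod_i\gl_{n_id_i},\]
and let $r\colon\wh G\to\gl(V)$ be an algebraic representation over $\ql$. As in \cite{BK} we fix a central cocharacter $z(t)=(t^{a_i})_i$ with $r(z(t))=t$. If none exists, we replace $r$ by the representation $r\otimes\std$ of $\wh G\times\gl_1$. Put $v(g)=\sum_ia_i\,\mathrm{val}(\mathrm{Nrd}\,g_i)$. For $R\in\{\ql,\zl,\fl\}$ let $\cA(G,R)$ consist of the functions $\phi\colon G\to R$ which are bi-invariant under an open subgroup and whose restriction $\phi_j$ to $v^{-1}(j)$ has compact support for all $j$ and is zero for $j\ll0$. For a matrix coefficient $f$ set
\[Z(\phi,T,f)=\sum_{j}T^j\int_G\phi_j(g)f(g)\,\mathrm dg.\]
An irreducible $\ql$-representation $\widetilde\pi$ has a factor $L(\widetilde\pi,r,T)$, defined by its Langlands parameter. We take the largest Schwartz space compatible with these factors:
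\[\cS_r(\ql)=\{\phi\in\cA(G,\ql): Z(\phi,T,f)\in L(\widetilde\pi,r,T)\,\ql[T^{\pm1}]\text{ for all }(\widetilde\pi,f)\}.\]
Let $\cS_r(\zl)$ be its submodule of $\zl$-valued functions and $\cS_r(\fl)$ the space of their reductions. For an irreducible $\fl$-representation $\pi$, let $\cL(\pi,r)$ be the $\fl[T^{\pm1}]$-module generated by the $Z(\phi,T,f)$ with $\phi\in\cS_r(\fl)$ and $f$ a matrix coefficient of $\pi$. We write $\rl$ for reduction modulo $\ell$.

\begin{iprop}\label{P:basic}
\begin{enumerate}
\item The module $\cL(\pi,r)$ has a unique generator of the form $L(\pi,r,T)=\sP(\pi,r,T)^{-1}$ with $\sP(\pi,r,T)\in1+T\fl[T]$.
\item For $G=\gl_n(\D)$, the space $\cS_\std(R)$ consists of the functions $|\mathrm{Nrd}|^{(nd-1)/2}\xi$, where $\xi\colon M_n(\D)\to R$ is locally constant with compact support. Thus $L(\pi,\std,T)$ is the Godement--Jacquet factor of \cite{Min}, \cite{Dr1}.
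\item Suppose $\mathrm{char}\,\F=0$ and fix a non-trivial character $\psi$ of $\F$. There is a linear automorphism $\cF$ of $\cS_r(\fl)$ such that, with $f^\lor(g)=f(g^{-1})$,
\[Z(\cF\phi,q^{-1}T^{-1},f^\lor)=\gamma(T,\pi,r,\psi)Z(\phi,T,f).\]
Here $\gamma(T,\pi,r,\psi)$ is the reduction of the $\gamma$-factor of any integral irreducible $\widetilde\pi$ whose reduction contains $\pi$. The factor $\epsilon=\gamma\cdot L(\pi,r,T)/L(\pi^\lor,r,q^{-1}T^{-1})$ is a monomial.
\end{enumerate}
\end{iprop}

The irreducible $\fl$-representations of $G$ are the $\langle\fm\rangle$, where $\fm$ consists of one aperiodic multisegment for each factor of $G$, see Section~\ref{S:mult}. A cuspidal representation $\rho$ is \emph{$\square$-irreducible} if the cardinality $o(\rho)$ of its cuspidal line is greater than $1$. Our first theorem has no restriction on $r$, $\ell$ or the $\D_i$.

\begin{itheorem}\label{T:A}
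Suppose that $\pi=\langle\fm\rangle$ has $\square$-irreducible cuspidal support, and let $\tfm$ be any lift of $\fm$ to $\ql$. Then for every $r$
\[L(\pi,r,T)=\rl\big(L(\langle\tfm\rangle,r,T)\big).\]
\end{itheorem}

For general $\fm$, let $\fm^\square$ be the sum of its segments $[a,b]_\rho$ with $o(\rho)>1$.

\begin{itheorem}\label{T:B}
Let $\pi=\langle\fm\rangle$ and $\pi'=\langle\fn\rangle$ be arbitrary irreducible $\fl$-representations of $\gl_n(\D)$ and $\gl_{n'}(\D')$. For any choice of lifts of the segments,
\begin{align*}
L(\pi,\std,T)&=\prod_{\Delta\in\fm^\square}\rl\big(L(\langle\widetilde\Delta\rangle,\std,T)\big),\\
L(\pi\otimes\pi',\std\otimes\std,T)&=\prod_{\Delta\in\fm^\square,\ \Delta'\in\fn^\square}\rl\big(L(\langle\widetilde\Delta\rangle\otimes\langle\widetilde\Delta'\rangle,\std\otimes\std,T)\big).
\end{align*}
\end{itheorem}

By Proposition~\ref{P:basic}(2), the first formula is the theorem of \cite{Dr1}; our proof does not use that theorem. The second formula extends the comparison with $\mathrm C$-parameters from single representations to pairs, with integrals that involve only matrix coefficients of the irreducible representations.

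\begin{icor}\label{C:C}
If $\D=\D'=\F$, then $L(\pi\otimes\pi',\std\otimes\std,T)=L(\mathrm C(\pi)\otimes_{ss}\mathrm C(\pi'),T)$. If $\mathrm{char}\,\F=0$, the $\gamma$- and $\epsilon$-factors agree as well.
\end{icor}

For other $r$, cuspidal representations with $o(\rho)=1$ do contribute. Suppose that $G$ is split. In Section~\ref{S:U} we attach to $\pi$ a pair $(\Phi,U)$ in characteristic zero, where $\Phi$ lifts the semisimple parameter of $\pi$ and $U\in\mathrm{Lie}\,\wh G$. The operator $U$ is nilpotent on the part coming from $\fm^\square$, and is general semisimple on the rest. Let $n=\max n_i$, and let $|r|$ be the maximum of $\sum_k|\mu_k|$ over the weights $\mu$ of $r$.

\begin{itheorem}\label{T:C}
Let $G$ be split and $\ell>\max(n+1,\dim V,|r|^n)$. Then for every irreducible $\fl$-representation $\pi$ of $G$
\[L(\pi,r,T)=\rl\det\big(1-T\,r(\Phi(\Fr))\mid V^{\Phi(I_\F)}\cap\ker r(U)\big)^{-1}.\]
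\end{itheorem}

The bound does not involve $q$, so the order of $q$ modulo $\ell$ is unrestricted. For instance, let $\ell>9$ divide $q+1$, and let $\rho$ be the cuspidal subquotient of $1\times|\cdot|$. Its standard $L$-factor is $1$, whereas $L(\rho\otimes1,\mathrm{Sym}^2\otimes\std,T)=(1-T)^{-1}$.

\begin{rem}
An example at the end of the paper shows that the formula of Theorem~\ref{T:C} can fail when $\ell$ is small compared with $r$. We do not determine $L(\pi,r,T)$ if $\fm\neq\fm^\square$, $r$ is not covered by Theorem~\ref{T:B}, and either $G$ is not split or $\ell$ is below the bound.
\end{rem}

Let us describe the proofs. The definition of $\cS_r$ bounds the poles from above, so the task is to find Schwartz functions which are integral and whose zeta integrals keep their poles modulo $\ell$. In Section~\ref{S:constr} we show that such functions can be constructed on a Levi subgroup, and that equivariant Hilbert series of the scheme $\{(N,w):r(N)w=0\}$ have the right denominators. This is in the spirit of the use of equivariant $K$-theory in \cite{BBFK} for Iwahori-spherical complex representations. In Section~\ref{S:comp} we choose the Levi datum by means of generic extensions for the cyclic quiver \cite{DD}, which were applied to modular representations in \cite{Dr2}. Removing poles by comparing lifts in different inertial classes is an idea of \cite{KM1}. In Section~\ref{S:split} the space of nilpotent operators $N$ is replaced by a deformation space of the action of inertia.

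\section{Notation and preliminaries}
\subsection{Representations}
We fix $\sqrt q\in\zl$, and Haar measures giving open pro-$p$ subgroups volumes in $p^\ZZ$. Representations are smooth, and $\cH(G,R)\subseteq\cA(G,R)$ is the Hecke algebra. For $\phi\in\cA(G,R)$ put $Z(\phi,T,\pi)=\sum_j\pi(\phi_j)T^j$. The entries of this operator are the zeta integrals of $\phi$, and they include the entries for every subquotient of $\pi$.

The Levi subgroup $M$ of a block upper triangular parabolic subgroup $P$ is a group of the same kind as $G$. Let $\wh M\subseteq\wh P\subseteq\wh G$ be the corresponding block diagonal and block upper triangular subgroups. We write $\pi_P$ for the normalized Jacquet module, and $\Ind$ or $\times$ for normalized induction. Both commute with $\rl$ on Grothendieck groups. An element $u=(u_b)_b$ of the centre of $\wh M$ defines the character $\chi_u(m)=\prod_bu_b^{\mathrm{val}(\mathrm{Nrd}\,m_b)}$ of $M$. An element $c$ of the Bernstein centre has \emph{degree} $j$ if $c(\pi\chi_{z(t)})=t^jc(\pi)$. It then takes functions supported on $v^{-1}(i)$ to functions supported on $v^{-1}(i+j)$.

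\subsection{Parameters}
Let $W_\F\supseteq I_\F$ be the Weil and inertia groups, $\Fr$ a geometric Frobenius element, and $\nu$ the unramified character with $\nu(\Fr)=q^{-1}$. We also write $\nu=|\mathrm{Nrd}|$. A parameter is a pair $(\Phi,N)$ with $\Phi\colon W_\F\to\wh G(\ql)$ smooth and semisimple and $\Ad\,\Phi(w)N=\nu(w)N$. Put
\begin{align*}
\sP(\Phi,N,T)&=\det\big(1-Tr(\Phi(\Fr))\mid V^{\Phi(I_\F)}\cap\ker r(N)\big),\\
\sQ(\Phi,T)&=\det\big(1-Tr(\Phi(\Fr))\mid V\big).
\end{align*}
The first is the inverse of the $L$-factor. The coefficient of $T^j$ in the second is an element of degree $j$ of the Bernstein centre over $\ql$.

A \emph{string} is a parameter $\Psi\oplus\Psi\nu\oplus\dots\oplus\Psi\nu^{s-1}$ with $\Psi$ irreducible, where $N$ maps each summand isomorphically to the next and kills the last. By the local Langlands and Jacquet--Langlands correspondences \cite{DKV}, \cite{Bad}, the essentially square-integrable $\ql$-representations of $\gl_m(\D)$ correspond to the strings of dimension $md$. If a cuspidal $\trho$ corresponds to the string above, put $\nu_{\trho}=\nu^s$. The restriction $\Psi|_{I_\F}$ is multiplicity free, and for given $\D$ any of its constituents determines the inertial class of $\trho$. The string of $\langle[a,b]_{\trho}\rangle$ is the concatenation of those of $\trho\nu_{\trho}^a,\dots,\trho\nu_{\trho}^b$. Its non-zero Jacquet modules for maximal parabolic subgroups are the $\langle[c,b]_{\trho}\rangle\otimes\langle[a,c-1]_{\trho}\rangle$.

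By a \emph{family} we mean the representations $\Pi_u=\Ind(\delta\chi_u)$, where $\delta$ is a fixed essentially square-integrable representation of a Levi subgroup. The parameter $(\Phi_u,N)$ of $\delta\chi_u$ is called the parameter of $\Pi_u$, and $\Phi_u(\Fr)=u\Phi_1(\Fr)$. For $u$ in a dense open set $\Pi_u$ is irreducible. Every irreducible representation is a subquotient of some $\Pi_u$ with the same parameter \cite{Tad}.

\subsection{Multisegments}\label{S:mult}
We use the conventions of \cite{Dr1}. For $\rho$ cuspidal over $\fl$, let $\nu_\rho$ be the unramified character of \cite{MS2} governing the reducibility of $\rho\times\rho\chi$. The line of $\rho$ is $\{\rho\nu_\rho^k:k\in\ZZ\}$, and $o(\rho)$ is its cardinality. Let $e(\rho)=o(\rho)$ if $o(\rho)>1$, and $e(\rho)=\ell$ otherwise. A segment is a sequence $[a,b]_\rho=(\rho\nu_\rho^a,\dots,\rho\nu_\rho^b)$, of length $l=b-a+1$. A multisegment is aperiodic if it does not contain $\sum_{0\le i<e(\rho)}[a+i,b+i]_\rho$. For $\fm=\sum\Delta_i$ let $\I(\fm)$ be the class of the product of the Zelevinsky representations $\Z(\Delta_i)$. We need the following facts.
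\begin{enumerate}
\item[(M1)] The map $\fm\mapsto\Z(\fm)$ is a bijection from aperiodic multisegments to irreducible representations, and preserves cuspidal supports. The representation $\Z(\fm)$ occurs in $\I(\fm)$, and is the product of the representations attached to the parts of $\fm$ on the different lines \cite[\S9]{MS1}.
\item[(M2)] Let $\fm,\fn$ have the same support on one line. If $\Z(\fn)$ occurs in $\I(\fm)$, then $\sum_{\Delta\in\fn}\min(l(\Delta),j)\le\sum_{\Delta\in\fm}\min(l(\Delta),j)$ for all $j$. Equality for all $j$ forces $\Z(\fn)=\Z(\fm)$ \cite[9.19]{MS1}.
\item[(M3)] A cuspidal representation which is not supercuspidal has $o=1$ and occurs in $\rho\times\dots\times\rho\nu_\rho^{k-1}$, with $\rho$ supercuspidal and $k=e(\rho)\ell^j$. A supercuspidal $\rho$ has a cuspidal lift $\trho$. If $\tfm$ is obtained from $\fm$ by lifting each $[a,b]_\rho$ to some $[a,b]_{\trho}$, then $\rl(\I(\tfm))=\I(\fm)$ \cite[\S\S6, 9]{MS1}.
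\item[(M4)] The Aubert involution $\mathbf D$ is an alternating sum of the maps $\sigma\mapsto\Ind(\sigma_P)$. It is multiplicative, and commutes with Jacquet functors up to reversing the blocks \cite{Aub}. If $\sigma$ is irreducible with cuspidal support of length $k$, the part of $\mathbf D(\sigma)$ with this cuspidal support is $(-1)^k\sigma^*$, with $\sigma^*$ irreducible \cite[2.5]{MS3}.
\end{enumerate}
One sets $\langle\fm\rangle=\Z(\fm)^*$. Then $\langle\fm\rangle\cong\langle\fm^\square\rangle\times\langle\fm-\fm^\square\rangle$, see \cite[\S1]{Dr2}. The next lemma is essentially contained in \cite{Dr2}.

\begin{lemma}\label{L:aubert}
Let $\fm=\fm^\square=\sum\Delta_i$ be aperiodic with support of length $k$. Then $\langle\fm\rangle$ occurs in $\rl(\langle\widetilde\Delta_1\rangle\times\langle\widetilde\Delta_2\rangle\times\cdots)$ for any lifts $\widetilde\Delta_i$. In the Grothendieck group, the Jacquet modules of $\langle\fm\rangle$ with $k$ blocks are those of $\Z(\fm)$ with the blocks reversed.
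\end{lemma}
\begin{proof}
Among the irreducible representations with the supercuspidal support of $\fm$, those with a different cuspidal support are the ones whose Jacquet modules with $k$ blocks vanish. By the Geometric Lemma, $\mathbf D$ preserves their span. Modulo this span, $(-1)^k\mathbf D$ sends each remaining $\sigma$ to $\sigma^*$. This gives the second claim. For the first, apply $(-1)^k\mathbf D$, which commutes with $\rl$, to $\I(\fm)=\rl(\I(\tfm))$.
\end{proof}

\subsection{Cuspidal representations}
We recall from \cite[\S3, Lemme 4.41]{MS2} that a cuspidal representation $\rho$ of $\gl_m(\D)$, over $\fl$ or $\ql$, is compactly induced from a group $\mathbf J$. The group $\mathbf J$ has a unique maximal compact subgroup $J$, with $\mathbf J/J\cong\ZZ$, and the inducing representation restricts to a type $\lambda=\kappa\otimes\sigma$ of $J$. Here $\kappa$ has $p$-power dimension and lifts to $\ql$, and $\sigma$ is a cuspidal representation of $J/J^1\cong\gl_{m'}(\mathbb F_{q_0})$, where $J^1$ is an open pro-$p$ subgroup. The irreducible representations containing $\lambda$ are the unramified twists of $\rho$, and they contain it once. For fixed $\kappa$, the inertial class determines $\sigma$ up to automorphisms of $\mathbb F_{q_0}$. Types are compatible with $\rl$, and $o(\rho)$ is the order of $q_0^{m'}$ modulo $\ell$.

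\begin{lemma}\label{L:banal}
Let $o(\rho)>1$ and let $\trho$ be a lift of $\rho$. There is an idempotent $h_0\in\cH(\gl_m(\D),\zl)$ with $\rho(h_0)\neq0$ and the following property. If $u^j$ depends only on the isomorphism class of $\trho\chi_u$, there is $h_j\in\cH(\gl_m(\D),\zl)$, supported where $\mathrm{val}\circ\mathrm{Nrd}=j$, which acts on $\trho\chi_u$ as $u^jh_0$ and kills all other irreducible $\ql$-representations. Moreover, all lifts of $\rho$ are inertially equivalent.
\end{lemma}
\begin{proof}
Let $\widetilde\lambda=\widetilde\kappa\otimes\widetilde\sigma$ be the type of $\trho$, and $\theta$ the character of its inducing extension to $\mathbf J$. The values of $\theta$ lie in $\zl$. Since $\dim\widetilde\sigma=\prod_{0<i<m'}(q_0^i-1)$, the number $c=\dim\widetilde\lambda/\mathrm{vol}(J)$ is $(q_0^{m'}-1)^{-1}$ up to a power of $p$. It is therefore a unit.

Write $\mathrm{val}(\mathrm{Nrd}\,\mathbf J)=t\ZZ$. As $\trho\chi_u\cong\trho$ for $u^t=1$, the condition on $j$ implies $t\mid j$. Let $h_j(g)=c\,\theta(g^{-1})$ for $g\in\mathbf J$ with $\mathrm{val}(\mathrm{Nrd}\,g)=j$, and $h_j(g)=0$ otherwise. Then $h_0$ is the idempotent of $\widetilde\lambda$, and $h_j$ acts as claimed by Schur orthogonality. An integral idempotent is non-zero on an integral representation exactly when it is non-zero on the reduction. Hence $h_0$ is non-zero on $\rho$, and then on every lift of $\rho$.
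\end{proof}

\begin{lemma}\label{L:twolifts}
Let $o(\rho)=1$. There are two inertially inequivalent cuspidal $\ql$-representations $\trho_1,\trho_2$ such that, for each $i$, $\rho$ occurs in the reduction of a product of integral unramified twists of $\trho_i$.
\end{lemma}
\begin{proof}
The representation $\sigma$ has a cuspidal lift $\widetilde\sigma$. For any such lift, take an integral cuspidal representation containing $\widetilde\kappa\otimes\widetilde\sigma$. Its reduction has an irreducible subquotient containing $\lambda$, so after an unramified twist $\rho$ occurs in it. This gives $\trho_1$.

If $\rho$ is not supercuspidal, (M3) gives $\trho_2$ on a smaller group. If $\rho$ is supercuspidal, so is $\sigma$ \cite[\S6]{MS1}. Then $\sigma$ has a lift attached to a regular character of $\mathbb F_{q_0^{m'}}^\times$ of order prime to $\ell$. As $\ell\mid q_0^{m'}-1$, we can multiply this character by one of order $\ell$ and get a second lift. The two characters have different orders, so the lifts are not conjugate under automorphisms of $\mathbb F_{q_0}$.
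\end{proof}

\section{Schwartz spaces and local factors}
In this section we prove Proposition~\ref{P:basic}.

\subsection{The upper bound}
\begin{lemma}\label{L:fam}
For $\phi\in\cA(G,\ql)$ the following are equivalent.
\begin{enumerate}
\item $\phi\in\cS_r(\ql)$.
\item For every family, $\sP(\Phi_u,N,T)Z(\phi,T,\Pi_u)$ is a Laurent polynomial for all $u$ in a dense open set.
\item For every family, it is a Laurent polynomial for all $u$, of degree bounded independently of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ follow from the properties of families recalled above. In the compact picture, the coefficient $c_j(u)$ of $T^j$ is a regular function of $u$. Under (2), the closed sets $\{u:c_j(u)=0\text{ for }j>C\}$, $C\in\ZZ$, cover a dense open subset of a torus. Since $\ql$ is uncountable, one of them is the whole torus.
\end{proof}

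Let $\sQ$ also denote the element $\sQ(\cdot,1)$ of the Bernstein centre. Its part of degree $0$ is $1$, so it acts bijectively on $\cA(G,\ql)$. Only finitely many families have non-zero vectors fixed by a given open subgroup. Hence
\begin{equation}\label{E:Q}
\cH(G,\ql)\subseteq\cS_r(\ql)\subseteq\sQ^{-1}\cH(G,\ql).
\end{equation}

\begin{lemma}\label{L:upper}
If $\pi$ occurs in the reduction of an integral member of a family with parameter $(\Phi,N)$, then $\rl(\sP(\Phi,N,T))\,\cL(\pi,r)\subseteq\fl[T^{\pm1}]$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{L:fam}(3) to $\phi\in\cS_r(\zl)$ acting on a stable lattice, reduce modulo $\ell$, and pass to the subquotient $\pi$.
\end{proof}

By (M3) the lemma applies to every $\pi$. As $1\in\cL(\pi,r)$, this proves Proposition~\ref{P:basic}(1).

\subsection{The Fourier transform}\label{S:fourier}
For $\widetilde\pi$ irreducible over $\ql$ put
\[\Gamma(\widetilde\pi,T)=\gamma(q^{-1}T^{-1},\widetilde\pi^\lor,r,\psi)\,/\,\sQ(\widetilde\pi^\lor,q^{-1}T^{-1}),\]
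where $\gamma$ is the Deligne--Langlands factor of the parameter, which does not depend on $N$. On each Bernstein component $\Gamma$ is a quotient of Laurent polynomials with invertible extreme coefficients. Expand it as $\sum_j\Gamma_jT^j$. Then $\Gamma_j$ is an element of degree $j$ of the centre.

For $\phi=\sQ^{-1}h\in\cS_r(\ql)$ let $h'(g)=q^{v(g)}h(g^{-1})$ and $\cF\phi=\sum_j\Gamma_jh'$. By construction the functional equation in Proposition~\ref{P:basic}(3) holds for all $\widetilde\pi$. The parameter of $\widetilde\pi^\lor$ composed with $r$ is dual to that of $\widetilde\pi$ composed with $r$, so the equation shows $\cF\phi\in\cS_r(\ql)$. The transform attached to $\psi^{-1}$ is inverse to $\cF$.

Now let $\mathrm{char}\,\F=0$. By \cite{HM1}, Deligne--Langlands $\gamma$-factors interpolate over integral families of $W_\F$-representations, as fractions whose denominators have invertible extreme coefficients. So the $\Gamma_j$, like the coefficients of $\sQ$, are invariant functions on the moduli scheme of parameters over $\zl$. By \cite[Chapter IX]{FS} such functions act through the Bernstein centre over $\zl$, and by \cite[Theorem 6.6.1]{HKW} this action agrees with the usual parameters. Therefore $\cF$ and its inverse preserve $\cS_r(\zl)$, and they induce automorphisms of $\cS_r(\fl)$. The functional equation passes to reductions and to their subquotients. It shows that $\gamma L(\pi,r,T)$ and $L(\pi^\lor,r,q^{-1}T^{-1})$ generate the same fractional ideal, so $\epsilon$ is a monomial. This proves Proposition~\ref{P:basic}(3).

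\subsection{The standard representation}
Let $G=\gl_n(\D)$ and $r=\std$, with $\F$ of any characteristic. We identify $\ql$ with $\CC$ so that $\sqrt q>0$.

\begin{lemma}\label{L:bounded}
The support of any $\phi\in\cS_\std(\CC)$ is bounded in $M_n(\D)$.
\end{lemma}
\begin{proof}
Let $K$ be a principal congruence subgroup, with idempotent $e_K$. The algebra $\cH_K=e_K\cH(G,\CC)e_K$ is finite over the image $\fZ_K$ of the Bernstein centre, which is noetherian. Let $\cB$ be the convolution algebra of $K$-bi-invariant functions with support bounded in $M_n(\D)$. By \eqref{E:Q} it suffices to show $\sQ\cB=\cB$.

Let $\varpi$ be a uniformizer of $\F$ and $t_i=e_K\,\mathrm{diag}(\varpi1_i,1_{n-i})\,e_K$ for $1\le i\le n$. All powers of $t_i$ are supported in $M_n(\mathfrak o_\D)$. By the geometric series, $t_i-c$ is invertible in $\cB$ for every $c\in\CC^\times$.

Suppose $\cB/\sQ\cB\neq0$. Choose an element $x$ of it whose annihilator in $\fZ_K$ is a prime ideal $\mathfrak p$, and an algebraic closure $\Omega$ of the fraction field of $\fZ_K/\mathfrak p$. The module $\cH_Kx\otimes_{\fZ_K/\mathfrak p}\Omega$ is non-zero, finite-dimensional and killed by $\sQ$, and all $t_i-c$ are injective on it. A simple submodule has the form $\pi^K$, with $\pi$ irreducible over $\Omega$.

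The cuspidal support of $\pi$ consists of twists of complex cuspidal representations by characters $\chi_u$, $u\in\Omega^\times$. Since $\sQ$ kills $\pi$, at least one $u$ lies in $\CC$. Separating these terms from the others, which lie on different lines, gives $\pi=\pi_1\times\pi_2$, where $\pi_1$ is a representation of some $\gl_i(\D)$, $i\ge1$, with complex central character. By Jacquet's lemma $\pi^K$ surjects onto the non-zero space $(\pi_1\otimes\pi_2)^{K\cap M}$, and $t_i$ acts on this quotient by a scalar in $\CC^\times$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:basic}(2)]
Write $\phi=\nu^{(nd-1)/2}\xi$. If $\xi$ is a Schwartz function on $M_n(\D)$, the complex theory \cite{GJ}, \cite{Jac}, \cite{DKV}, \cite{Bad} shows that $\phi\in\cS_\std(\CC)$ and that $\cF\phi$ corresponds to the Fourier transform $\wh\xi$, up to a fixed sign.

Conversely let $\phi\in\cS_\std(\CC)$. The $L$-factor of a tempered $\pi$ has no pole in $|T|<1$. By Lemma~\ref{L:fam}(3), the norm of $\pi(\phi_j)$ grows at most polynomially in $j$, uniformly in tempered $\pi$. The Plancherel formula now gives, for suitable measures,
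\[\int_{M_n(\D)}|\xi|^2=\sum_jq^{-j}\|\phi_j\|_2^2=\int\|Z(\phi,q^{-1/2},\pi)\|_{\mathrm{HS}}^2\,\mathrm d\mu(\pi)<\infty.\]
For tempered $\pi$ the $\gamma$-factor has absolute value $1$ at $T=q^{-1/2}$, so $\cF$ is an isometry for this norm. Approximating $\phi$ by the sums $\sum_{j\le J}\phi_j$, we see that $\cF\phi$ corresponds to the $L^2$-Fourier transform of $\xi$. By Lemma~\ref{L:bounded}, both $\xi$ and $\wh\xi$ have compact support. Hence $\xi$ is the restriction of a Schwartz function. This settles $R=\ql$. The other two cases follow because $G$ is dense in $M_n(\D)$.
\end{proof}

\section{Construction of Schwartz functions}\label{S:constr}
\subsection{Transfer from a Levi subgroup}
Fix $P$ with Levi subgroup $M$. Let $(\Phi,N_M)$ be a parameter for $M$, written as a sum of strings, each inside one block. A \emph{gluing} of it is a parameter $(\Phi,N)$ for $G$ obtained by concatenating some of the strings, in such a way that $N-N_M$ maps last summands to first summands lying in strictly earlier blocks. In particular $N\in\mathrm{Lie}\,\wh P$.

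We call $\phi\in\cA(M,\zl)$ \emph{$P$-bounded} if $\sP(\Phi,N,T)Z(\phi,T,\sigma)$ is a Laurent polynomial for every irreducible $\ql$-representation $\sigma$ of $M$ and every gluing $(\Phi,N)$ of its parameter.

\begin{prop}\label{P:transfer}
If $\phi$ is $P$-bounded and $\pi$ is an irreducible $\fl$-representation of $G$, then all entries of $Z(\phi,T,\pi_P)$ lie in $\cL(\pi,r)$.
\end{prop}
\begin{proof}
Let $\phi$ be bi-invariant under the open pro-$p$ subgroup $K_M$. Consider the functor $\mathcal J(X)=(X_P)^{K_M}$ on smooth $\zl[G]$-modules. Second adjointness holds over every $\ZZ[1/p]$-algebra \cite[Corollary 1.3]{DHKM1}, so $\mathcal J$ is representable. Since $\mathcal J$ is exact and commutes with direct sums, the representing object is a direct summand of $C_c^\infty(G/K,\zl)^m$ for some $m$ and some open pro-$p$ subgroup $K$. We obtain natural maps
\[\mathcal J(X)\xrightarrow{\ \alpha\ }(X^K)^m\xrightarrow{\ \beta\ }\mathcal J(X),\qquad\beta\alpha=1.\]
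Let $h\in\cH(M,\zl)$ be $K_M$-bi-invariant. By the Yoneda lemma, $\alpha h\beta$ is given by an $m\times m$ matrix $\iota(h)$ of $K$-bi-invariant elements of $\cH(G,\zl)$.

Let $\alpha_T,\beta_T$ be the maps for the module $X[T^{\pm1}]$, on which $g$ acts by $gT^{v(g)}$. They are $\zl[T^{\pm1}]$-linear and natural in $X$, and
\begin{equation}\label{E:transfer}
Z(\iota(h),T,X)=\alpha_T\,Z(h,T,X_P)\,\beta_T.
\end{equation}
Take $X=C_c^\infty(G/K,\zl)$. Then $X^K$ and $\mathcal J(X)$ are finitely generated over $\mathrm{End}_G(X)$, so $\alpha_T$ and $\beta_T$ change degrees in $T$ by a bounded amount. Hence there is a constant $C$ such that $\iota(h)$ is supported on $|v-j|\le C$ whenever $h$ is supported on $v=j$. It follows that $\iota(\phi)=\sum_j\iota(\phi_j)$ has entries in $\cA(G,\zl)$, and that \eqref{E:transfer} holds with $\phi$ in place of $h$ for representations of finite length.

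We claim that these entries lie in $\cS_r(\zl)$. Consider a family $\Pi_u$. The terms of the Geometric Lemma for $(\Pi_u)_P$ are obtained by cutting each segment of $\delta$ into pieces and distributing them over the blocks of $M$, later pieces going to earlier blocks. For $u$ in a dense open set the terms are irreducible and have distinct central characters, so $(\Pi_u)_P$ is their direct sum. The parameter of $\Pi_u$ is a gluing of the parameter of each term. The claim now follows from \eqref{E:transfer} and Lemma~\ref{L:fam}.

Finally, $Z(\phi,T,\pi_P)=\beta_TZ(\iota(\phi),T,\pi)\alpha_T$, where $\alpha_T,\beta_T$ are matrices over $\fl[T^{\pm1}]$.
\end{proof}

\subsection{Hilbert series}
Let $\bE\subseteq\bA$ be affine subspaces of $\mathrm{Lie}\,\wh G$ over $\ql$, and let $W\subseteq V$ be a subspace stable under $r(\bA)$. Let $\cM=\bigoplus_{j\ge0}\cM_j$ be the coordinate ring of the scheme
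\[\{(N,w)\in\bE\times W: r(N)w=0\},\]
graded by the degree in $w$. Let $\Theta$ be a pair consisting of a semisimple affine automorphism of $\bA$ and a semisimple linear automorphism of $W$, and suppose that $\Theta$ preserves this scheme. For a fixed point $N\in\bA^\Theta$, with residue field $k_N$, define
\[\sH(\Theta)=\sum_{i,j}(-1)^i\,\mathrm{tr}\big(\Theta^*\mid\mathrm{Tor}_i^{\ql[\bA]}(\cM_j,k_N)\big)T^j,\qquad W_N=W\cap\ker r(N).\]

\begin{lemma}\label{L:hilbert}
\begin{enumerate}
\item The series $\sH(\Theta)$ does not depend on $N\in\bA^\Theta$.
\item For every $N\in\bA^\Theta$, the product $\det(1-T\Theta\mid W_N)\,\sH(\Theta)$ is a polynomial.
\item If $N\in\bE^\Theta$ and $r(N)|_W$ has the maximal rank attained on $\bE$, then
\[\sH(\Theta)=\det(1-\Theta\mid\bA/\bE)\,\det(1-T\Theta\mid W_N)^{-1},\]
where $\bA/\bE$ is the normal space.
\end{enumerate}
\end{lemma}
\begin{proof}
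(1) The module $\cM_j$ has a finite equivariant resolution by vector bundles on $\bA$. On the affine space $\bA^\Theta$, each of them splits into eigenbundles of constant rank.

(2) The Koszul complex of the point $N$ shows that $\mathcal T=\mathrm{Tor}_i(\cM,k_N)$ is a finitely generated graded module over $\cM\otimes k_N$, and hence over $\ql[W_N]$. The Koszul complex of $0\in W_N$ shows that the graded trace on $\mathcal T$, multiplied by $\det(1-T\Theta\mid W_N)$, is the alternating graded trace on $\mathrm{Tor}_*^{\ql[W_N]}(\mathcal T,\ql)$. This space is finite-dimensional.

(3) Near $N$ the scheme is a vector bundle over $\bE$ with fibre $W_N$. Hence $\mathrm{Tor}_i(\cM_j,k_N)=\Lambda^i(\bA/\bE)^*\otimes\mathrm{Sym}^jW_N^*$.
\end{proof}

\section{Computation of the $L$-factors}\label{S:comp}
\subsection{Generic enumerations}
Let $\fm=\fm^\square$ be an aperiodic multisegment. A segment $[a,b]_\rho$ has a \emph{box} for each integer $c$ with $a\le c\le b$, and its \emph{label} is $\rho\nu_\rho^c$. Let $Y$ be the $\ql$-vector space with basis the boxes of $\fm$, graded by the labels. Let $x_\fm\in\mathrm{End}(Y)$ send the box $c$ to the box $c+1$ of the same segment, and the box $b$ to $0$.

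An enumeration $1,\dots,k$ of the boxes is \emph{admissible} if it makes $x_\fm$ strictly upper triangular. Let $\rho_1,\dots,\rho_k$ be the labels in this order. Then $x_\fm$ belongs to
\[E=\{x\in\mathrm{End}(Y):x_{ij}=0\text{ unless }i<j\text{ and }\rho_i\cong\rho_j\nu_{\rho_j}\}.\]

\begin{lemma}\label{L:word}
There is an admissible enumeration such that
\begin{enumerate}
\item all elements of a dense open subset of $E$ are conjugate to $x_\fm$ by graded automorphisms of $Y$;
\item $\rho_1\otimes\dots\otimes\rho_k$ occurs in a Jacquet module of $\langle\fm\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:aubert}, (2) says that $\rho_k\otimes\dots\otimes\rho_1$ occurs in a Jacquet module of $\Z(\fm)$. By (M1) we may therefore assume that $\fm$ lies on one line. Then $(Y,x_\fm)$ is an aperiodic nilpotent representation of a cyclic quiver with at least two vertices. By \cite[Theorem 4.1]{DD} it is a generic extension of simple representations. This means that it has a composition series of some type, and that its orbit is dense among the representations having a composition series of that type.

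The composition series of $(Y,x_\fm)$ of this type form a projective variety. The torus which scales each segment has a fixed point on it. The terms of a fixed series are direct sums of subrepresentations of the segments, so they are spanned by boxes. This gives an admissible enumeration. The space $E$ contains $x_\fm$ and lies in the closure of its orbit, which proves (1).

By the Geometric Lemma, the Jacquet module of $\I(\fn)$ with $k$ blocks is the sum of the reversed label sequences of the admissible enumerations of $\fn$. So $\rho_k\otimes\dots\otimes\rho_1$ occurs in the Jacquet module of an irreducible constituent of $\I(\fm)$. This constituent has the cuspidal support of $\fm$, so it is $\Z(\fn)$ for an aperiodic $\fn$ with that support. Hence $\fn$ has an admissible enumeration with the same labels, and $x_\fn\in E$. By (1), for all $j$,
\[\sum_{\Delta\in\fn}\min(l(\Delta),j)=\dim\ker x_\fn^j\ge\dim\ker x_\fm^j=\sum_{\Delta\in\fm}\min(l(\Delta),j).\]
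Now (M2) gives $\Z(\fn)=\Z(\fm)$.
\end{proof}

\subsection{$\square$-irreducible cuspidal support}
\begin{proof}[Proof of Theorem~\ref{T:A}]
By Lemmas~\ref{L:aubert} and~\ref{L:upper}, it remains to prove that $\rl(L(\langle\tfm\rangle,r,T))$ lies in $\cL(\pi,r)$.

Enumerate the boxes in each factor of $G$ as in Lemma~\ref{L:word}. This gives $P$, $M$ and a subquotient $\rho_M=\bigotimes\rho_i$ of $\pi_P$. Let $\trho_i$ be the label of the box $i$ in $\tfm$, and let $(\Phi_u,N_0)$ be the parameter of $\trho_M\chi_u$, where $\trho_M=\bigotimes\trho_i$. Let $V_i$ be the string of $\trho_i$, with first summand $V_i^-$ and last summand $V_i^+$. Put
\[\bA=N_0+\bigoplus_{i<j}\Ho_{I_\F}(V_j^+,V_i^-),\qquad W=V^{\Phi_1(I_\F)},\]
where $i$ and $j$ belong to the same factor of $G$. Define $\bE\subseteq\bA$ by keeping only the pairs with $\rho_i\cong\rho_j\nu_{\rho_j}$. Let $\Theta_u$ act on $\bA$ by $q\,\Ad\,\Phi_u(\Fr)$ and on $W$ by $r(\Phi_u(\Fr))$. It fixes $N_0$. Write $\sH(\Theta_u)=\sum_j\sH_j(u)T^j$.

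\textbf{Step 1: an integral function on $M$.} Compute $\sH(\Theta_u)$ at $N_0$. The Tor groups are algebraic representations of the centre of $\wh M$. The eigenvalues of $\Theta_1^*$ on them lie in $\zl^\times$, since this holds on the Koszul complex. Hence $\sH_j\in\zl[u^{\pm1}]$, and $\sH_j(z(t)u)=t^j\sH_j(u)$.

Suppose $\trho_M\chi_u\cong\trho_M\chi_{u'}$. Some $g\in\wh M$ then conjugates $(\Phi_u,N_0)$ to $(\Phi_{u'},N_0)$. It commutes with inertia and preserves each $V_i^\pm$. So it preserves $\bA$, $\bE$ and $W$, and $\sH_j(u)=\sH_j(u')$. We may therefore apply Lemma~\ref{L:banal} to each monomial of each $\sH_j$. We obtain $\phi\in\cA(M,\zl)$ and an integral idempotent $h_0$, non-zero on $\rho_M$, such that
\[Z(\phi,T,\trho_M\chi_u)=\sH(\Theta_u)\,\trho_M(h_0),\]
and such that $\phi$ kills all other irreducible $\ql$-representations of $M$.

\textbf{Step 2: $\phi$ is $P$-bounded.} If $(\Phi_u,N)$ is a gluing of $(\Phi_u,N_0)$, then $N$ lies in $\bA$ and is fixed by $\Theta_u$. So the claim is Lemma~\ref{L:hilbert}(2). By Proposition~\ref{P:transfer}, $\rl(\sH(\Theta_1))\in\cL(\pi,r)$.

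\textbf{Step 3: the value at $u=1$.} The parameter of $\langle\tfm\rangle$ is $(\Phi_1,\widetilde N)$, where $\widetilde N\in\bE$ joins consecutive boxes of each segment. We check that $r(\widetilde N)|_W$ has maximal rank on $\bE$. It suffices to show that a general element of $\bE$ is conjugate to $\widetilde N$ under the centralizer of inertia. This can be checked one factor and one line at a time.

On a line, the $\trho_i$ are inertially equivalent by Lemma~\ref{L:banal}. So $\bigoplus V_i\cong\Psi\otimes\ql^s\otimes Y$ as a representation of $I_\F$, with $N_0=1\otimes J\otimes1$ for a Jordan block $J$. Let $J'$ be the matrix unit sending the last basis vector of $\ql^s$ to the first, and write $\Psi|_{I_\F}=\theta_1\oplus\dots\oplus\theta_t$. Then $\bE\cong E^t$, where $(x_1,\dots,x_t)$ acts on $\theta_c\otimes\ql^s\otimes Y$ by $1\otimes(J\otimes1+J'\otimes x_c)$. Choosing the identifications successively along each segment, we may assume that $\widetilde N=(x_\fm,\dots,x_\fm)$. The assertion now follows from Lemma~\ref{L:word}(1).

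By Lemma~\ref{L:hilbert}(3),
\[\sH(\Theta_1)=\det(1-\Theta_1\mid\bA/\bE)\,L(\langle\tfm\rangle,r,T).\]
If $c$ is an eigenvalue of $\Theta_1$ on $\Ho_{I_\F}(V_j^+,V_i^-)$, then $\trho_i\cong\trho_j\nu_{\trho_j}\chi_c$. If $c$ reduces to $1$, this gives $\rho_i\cong\rho_j\nu_{\rho_j}$. So no eigenvalue on $\bA/\bE$ reduces to $1$, and the determinant is a unit of $\zl$.
\end{proof}

\subsection{Standard and tensor product factors}
\begin{proof}[Proof of Theorem~\ref{T:B}]
We treat $r=\std\otimes\std$; for $r=\std$ one omits the second group. Let $\sP^\square$ be the inverse of the right-hand side of the formula.

\textbf{Lower bound.} We may assume that $\fm^\square$ and $\fn^\square$ are non-empty. There is a Levi subgroup $M=G^\square\times G'$, where $G^\square$ consists of the first block of each factor, such that $(\pi\otimes\pi')_P$ has an irreducible quotient $(\langle\fm^\square\rangle\otimes\langle\fn^\square\rangle)\otimes\sigma'$. Let $\phi^\square$ be an integral Schwartz function for the tensor product representation of the dual group of $G^\square$. Let $K'\subseteq G'$ be an open pro-$p$ subgroup with $\sigma'^{K'}\ne0$.

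In any gluing, the tensor product of the two first blocks is a Weil--Deligne subrepresentation of $V$. Hence $\phi^\square\otimes e_{K'}$ is $P$-bounded. Proposition~\ref{P:transfer} and Theorem~\ref{T:A} show that $\sP^\square$ divides $\sP(\pi\otimes\pi',r,T)$.

\textbf{Upper bound.} By Lemma~\ref{L:aubert}, $\pi$ occurs in a product of irreducible representations $\sigma_a$ of two kinds: one constituent of $\rl(\langle\widetilde\Delta\rangle)$ for each $\Delta\in\fm^\square$, and cuspidal representations with $o=1$. In the first case put $\widetilde\sigma_a=\langle\widetilde\Delta\rangle$. In the second, let $\widetilde\sigma_a$ be either of the two products in Lemma~\ref{L:twolifts}. Define $\sigma'_b$ and $\widetilde\sigma'_b$ for $\pi'$ in the same way.

Twist $\sigma_a$ by $\chi_{u_a}$ and $\sigma'_b$ by $\chi_{w_b}$, and induce. An entry of the zeta integral of some $\phi\in\cS_r(\fl)$ on this representation is a series $\Xi\in\fl[u^{\pm1},w^{\pm1}]((T))$. Let $\sP_{ab}$ be the inverse of the tensor product $L$-factor of the parameters of $\widetilde\sigma_a$ and $\widetilde\sigma'_b$. Lifting $u,w$ and applying Lemma~\ref{L:fam}(3) gives
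\[\Xi\cdot\prod_{a,b}\rl(\sP_{ab})(u_aw_bT)\in\fl[u^{\pm1},w^{\pm1},T^{\pm1}]\]
for every choice of the $\widetilde\sigma_a,\widetilde\sigma'_b$. This ring is factorial, and the irreducible factors $1-cu_aw_bT$ belonging to different pairs $(a,b)$ are not associated. If $\sigma_a$ or $\sigma'_b$ is of the second kind, one of the choices gives $\sP_{ab}=1$. So only the pairs of the first kind contribute to the denominator of $\Xi$. Setting $u=w=1$ shows that $\sP(\pi\otimes\pi',r,T)$ divides $\sP^\square$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:C}]
The factor $L(\mathrm C(\pi)\otimes_{ss}\mathrm C(\pi'),T)$ depends only on $\fm^\square$ and $\fn^\square$, and is a product over pairs of their segments, see \cite[\S1]{Dr2}. In any characteristic, the kernel of the nilpotent operator on $[a,b]\otimes[a',b']$ is the sum of the characters $\nu^{b+b'-j}$ for $0\le j\le\min(b-a,b'-a')$. This reduces the comparison with Theorem~\ref{T:B} to two $\square$-irreducible cuspidal representations, where it is \cite[Theorem 5.12]{KM2}. Both $\gamma$-factors are reductions of the same $\ell$-adic factor, by Proposition~\ref{P:basic}(3) and \cite[\S5]{KM2}. The equality of $\epsilon$-factors follows.
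\end{proof}

\section{Split groups}\label{S:split}
We now prove Theorem~\ref{T:C}, whose hypotheses are in force until the final example.

\subsection{The pair $(\Phi,U)$}\label{S:U}
Let $\pi=\langle\fm\rangle$, and let $\rho'_1,\dots,\rho'_m$ be the cuspidal support of $\fm-\fm^\square$. Enumerate the boxes of $\fm^\square$ as in Lemma~\ref{L:word}. For a suitable $P$, the module $\pi_P$ has a cuspidal subquotient $\rho_M$ whose blocks, in each factor of $G$, are the labels of the boxes followed by the $\rho'_j$. Let $\overline\Phi\colon W_\F\to\wh M(\fl)$ be its semisimple parameter \cite{Vig}.

The image of each irreducible summand of $\overline\Phi$ is finite and solvable, so the summand lifts by the Fong--Swan theorem. As $\ell>n+1$, It\^o's theorem \cite[14.6]{Isa} shows that a Sylow $\ell$-subgroup of this image is normal, and hence trivial. So $\overline\Phi$ has image of order prime to $\ell$. Let $\Phi\colon W_\F\to\wh M(\zl)$ be its lift with the same kernel, which is unique up to conjugacy. Let $\omega$ be the analogous lift of $\rl(\nu)$, let $e$ be its order, and put
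\[\zeta=\omega(\Fr)\in\ZZ_\ell^\times,\qquad\eta=(q\zeta)^{-1}\in1+\ell\ZZ_\ell,\]
\[\mathfrak e=\{X\in\mathrm{Lie}\,\wh P:\Ad\,\Phi(w)X=\omega(w)X\text{ for all }w\in W_\F\}.\]

A segment of $\fm^\square$ contributes $\Psi\omega^a\oplus\dots\oplus\Psi\omega^b$ to $\Phi$. Let $U_0\in\mathfrak e$ be the nilpotent operator which shifts each such summand to the next. By (M3) and $\ell>n$, the block $\Phi_j$ of $\rho'_j$ is the sum of the distinct twists $\Psi\omega^i$ of an irreducible $\Psi$. So there is an element $U_j\in\mathfrak e$ supported on this block and invertible on it. It is unique up to scalars and automorphisms of $\Phi_j$. By Schur's lemma $U_j^e$ is a scalar on the block, and we normalize it to be $1$. The eigenvalues of $U_j$ on the block are then all the $e$-th roots of unity. In particular $e\le n$ if $m>0$.

We define $U=U_0+\sum_{j=1}^mc_jU_j$ with general $c_j\in\ql$. Then $\ker r(U)=\bigcap_{j=0}^m\ker r(U_j)$. Let $\sP^U\in\fl[T]$ be the inverse of the right-hand side in Theorem~\ref{T:C}.

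A general $X\in\mathfrak e$ is conjugate to such a $U$ under the centralizer of $\Phi$ in $\wh G$. Indeed, its part on the boxes is conjugate to $U_0$ by Lemma~\ref{L:word}(1), and its part on $\Phi_j$ is conjugate to a general multiple of $U_j$. The generalized eigenspaces of $X^e$ separate these parts.

\begin{lemma}\label{L:upperC}
$\sP(\pi,r,T)$ divides $\sP^U$.
\end{lemma}
\begin{proof}
Let $t_\ell\colon I_\F\to\ZZ_\ell$ be a surjection. For $\ell$-th roots of unity $y_1,\dots,y_m$, let $\tau\in\wh M$ act by $y_j^\xi$ on the $\xi$-eigenspace of $U_j$ in $\Phi_j$, and trivially on the boxes. Since $\zeta\equiv q^{-1}$ modulo $\ell$, the formula $\Fr^ki\mapsto\Phi_j(\Fr^ki)\tau^{t_\ell(i)}$, $i\in I_\F$, defines a representation of $W_\F$ with the same semisimplified reduction as $\Phi_j$. Take the product of the cuspidal representations attached to its irreducible summands. By \cite{Vig}, the generic constituent of its reduction has the same supercuspidal support as $\rho'_j$. A generic irreducible representation is determined by its supercuspidal support, so this constituent is $\rho'_j$.

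Lift the segments of $\fm^\square$ to the strings $\Psi\nu^a\oplus\dots\oplus\Psi\nu^b$. By Lemma~\ref{L:aubert}, $\pi$ occurs in the reduction of the product of all these representations. The $L$-factor of its parameter is computed on $V^{\Phi(I_\F)}\cap V^\tau\cap\ker r(U_0)$. Its Frobenius element differs from $\Phi(\Fr)$ by a commuting element whose eigenvalues are powers of $\eta$. By Lemma~\ref{L:upper} it suffices to arrange $V^\tau=\bigcap_{j\ge1}\ker r(U_j)$.

Diagonalize $U_1,\dots,U_m$. On the weight space of a weight $\mu$, the element $\tau$ acts by $\prod_jy_j^{\mu(U_j)}$. Each $\mu(U_j)\in\ZZ[\zeta]$ is a signed sum of at most $|r|$ roots of unity. Its norm to $\mathbb Q$ has absolute value at most $|r|^n<\ell$, so $\mu(U_j)$ is zero or a unit of $\ZZ_\ell$. We therefore have to choose $(y_j)$ outside at most $\dim V$ hyperplanes of $\mu_\ell^m\cong\mathbb F_\ell^m$. This is possible since $\dim V<\ell$.
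\end{proof}

\subsection{Hilbert series of Galois representations}
Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_\ell$, and $G_\F$ the absolute Galois group. Let $B$ be a complete local noetherian flat $\cO$-algebra with finite residue field. A \emph{lift over $B$} is a continuous homomorphism $G_\F\to\wh P(B)$ reducing to $\overline\Phi$. Let $\mathcal D$ be the set of continuous $\varphi\colon G_\F\to\wh P(\ql)$ whose diagonal blocks have the blocks of $\overline\Phi$ as semisimplified reductions. Put $\sP(\varphi)=\det(1-Tr(\varphi(\Fr))\mid V^{\varphi(I_\F)})$. If $\varphi$ is attached to a parameter, this is the inverse of its $L$-factor.

\begin{lemma}\label{L:galois}
There are series $\sH(\varphi)\in\zl[[T]]$, for $\varphi\in\mathcal D$, with the following properties.
\begin{enumerate}
\item For each lift over $B$, some element of $B[[T]]$ specializes to $\sH$ at all $\ql$-points of $B$.
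\item $\sH(\varphi)$ depends only on the semisimplifications of the diagonal blocks of $\varphi$.
\item $\sP(\varphi)\sH(\varphi)$ is a polynomial, of degree bounded independently of $\varphi$.
\item $\rl(\sH(\Phi))=1/\sP^U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a topological generator $\tau_0$ of a Sylow pro-$\ell$ subgroup of $I_\F$, and choose $\Fr$ normalizing this subgroup. Write $\Fr=\Fr'\Fr''$ in $G_\F$, where $\Fr'$ is the prime-to-$\ell$ part and $\Fr''$ the pro-$\ell$ part. The closed subgroup $G'_\F$ generated by $\ker t_\ell$ and $\Fr'$ has pro-order prime to $\ell$. After conjugation by an element reducing to $1$, a lift $\varphi$ agrees with $\Phi$ on $G'_\F$. Put $g_0=\Phi(\Fr)$, $h=\varphi(\Fr'')$ and $\tau_\varphi=\varphi(\tau_0)$. Then $h$ and $\tau_\varphi$ reduce to $1$, the element $h$ centralizes $\Phi$, the element $\tau_\varphi$ centralizes $\Phi(I_\F)$, and
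\[g_0\tau_\varphi g_0^{-1}=\tau_\varphi^\zeta,\qquad h\tau_\varphi h^{-1}=\tau_\varphi^\eta.\]

The centralizer of $\Phi(I_\F)$ in $\wh P$ is smooth over $\cO$. In its formal completion at the identity of the special fibre, let $\mathrm{Spf}\,A$ be defined by $g_0\tau g_0^{-1}=\tau^\zeta$. This is the fixed locus of an automorphism of order prime to $\ell$, so $A$ is a power series ring over $\cO$. Fix a $\wh G_\cO$-stable lattice in an $\cO[1/\ell]$-form of $V$, and let $W$ be its module of $\Phi(I_\F)$-invariants. Let $A[W]$ be the ring of polynomial functions in $w\in W$ with coefficients in $A$, and let $\cM=\bigoplus\cM_j$ be its quotient by the equations $r(\tau)w=w$.

Given a lift $\varphi$ over $B$ as above, extend scalars to $A\,\wh\otimes_\cO B$, which is flat over $A$, and put
\[\Theta(\tau,w)=(h\tau^{1/\eta}h^{-1},\,r(g_0h)w).\]
This preserves the equations, because $r(\tau)^a-1$ is an invertible multiple of $r(\tau)-1$ for $a\in\ZZ_\ell^\times$. It also fixes the section $\tau=\tau_\varphi$. Hence $\Theta^*$ acts on the derived fibre $\cM_j\otimes^{\mathbf L}_AB$ along this section, which is a perfect complex since $A$ is regular. Let $\sH(\varphi)\in B[[T]]$ be the generating series of the traces. It commutes with base change, which gives (1).

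Let $B$ be the ring of integers of a finite extension. The traces can then be computed in the completed local ring of the generic fibre at $\tau_\varphi$. This ring represents the infinitesimal deformations of $\tau_\varphi$ in characteristic zero that lie in $\wh P$, centralize $\Phi(I_\F)$ and satisfy $g_0\tau g_0^{-1}=\tau^\zeta$. An element of $\wh P(\ql)$ conjugating one of our normalized lifts to another centralizes $\Phi$, and so identifies these rings, the modules $\cM_j$ and the maps $\Theta$. Thus $\sH(\varphi)$ depends only on the $\wh P(\ql)$-conjugacy class of $\varphi$.

Now let $\varphi\in\mathcal D$. Refine the flags defining $\wh P$ to composition series. Over a finite extension $\cO'$, choose lattices with semisimple reduction in the irreducible pieces. Rescale them so that the off-diagonal blocks are integral and reduce to $0$. Up to conjugation by $\wh M(\cO')$ we then have a lift, so $\sH(\varphi)$ is defined. Multiplying the $(a,b)$-block by $y^{b-a}$ gives a lift over $\cO'[[y]]$. Its specializations at $y\neq0$ are conjugate to $\varphi$, and its specialization at $y=0$ is the semisimplification. By (1), $\sH$ is constant in $y$. This proves (2).

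The polynomiality in (3) follows as in Lemma~\ref{L:hilbert}(2), because the fibre over $\tau_\varphi$ is $V^{\varphi(I_\F)}$ and $\Theta$ acts on it by $\varphi(\Fr)$. Moreover, $\det(1-Tr(\varphi(\Fr))\mid W)\sH(\varphi)$ is the alternating graded trace on $\mathrm{Tor}_*^{A[W]}(\cM,\ql)$ at $(\tau_\varphi,0)$. A finite graded free resolution of $\cM$ over $A[W]$ bounds its degree.

For (4), take $\varphi=\Phi$, so that $h=\tau_\varphi=1$. In characteristic zero, $\tau=\exp X$ identifies the completion at $1$ with that of $\mathfrak e$ at $0$. The equations become $r(X)w=0$, and $\Theta(X,w)=(\eta^{-1}X,r(g_0)w)$. The Tor groups are also graded by the degree in $X$. Since $\eta\equiv1$, the reduction of $\sH(\Phi)$ does not change if we replace $\Theta$ by $(X,w)\mapsto(X,r(g_0)w)$. Apply Lemma~\ref{L:hilbert}(1) and (3) to this automorphism, with $\bA=\bE=\mathfrak e$, at a general point. That point is conjugate to $U$, which gives (4).
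\end{proof}

\subsection{Passing to the Bernstein centre}
Let $\mathrm{Spec}\,\cR$ be the connected component containing $\overline\Phi$ of the moduli scheme of $\wh M$-valued Langlands parameters over $\cO$, and put $\fZ=\cR^{\wh M}$. We use the following results.
\begin{enumerate}
\item[(a)] The rings $\cR$ and $\fZ$ are reduced, flat and of finite type over $\cO$. The completion $\wh\cR$ of $\cR$ at $\overline\Phi$ carries the universal $\wh M$-valued lift. The ring $\fZ[1/\ell]$ is a finite product $\prod_{\mathfrak s}B_{\mathfrak s}[1/\ell]^{W_{\mathfrak s}}$. Here $B_{\mathfrak s}=\cO[u^{\pm1}]$ parametrizes the unramified twists of the irreducible summands of a semisimple parameter, and $W_{\mathfrak s}$ is the finite group identifying conjugate twists \cite{DHKM2}.
\item[(b)] The ring $\fZ$ acts through the Bernstein centre of $M$ over $\cO$. It acts on an irreducible $\ql$-representation by evaluation at the semisimple parameter, and by $0$ if this parameter lies on another component \cite[\S\S IX.5--IX.7]{FS}, see also \cite{HM2}.
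\end{enumerate}
Let $\wh\fZ$ be the completion of $\fZ$ at the image of $\overline\Phi$.

\begin{lemma}\label{L:descent}
Some element of $\wh\fZ[[T]]$ specializes to $\sH(\varphi)$ for all $\varphi\in\mathcal D$.
\end{lemma}
\begin{proof}
Each $B_{\mathfrak s}$ is finite over $\fZ$, because its coordinates are unit multiples of eigenvalues of Frobenius. So $B_{\mathfrak s}\otimes_\fZ\wh\fZ$ is a product of power series rings. Choose lattices with semisimple reduction in the irreducible summands. Over each of the power series rings, the twisted parameter is then conjugate to a lift. By Lemma~\ref{L:galois}(1) and (2), a coefficient of $\sH$ defines a $W_{\mathfrak s}$-invariant element of $B_{\mathfrak s}\otimes\wh\fZ$. By (a) and flatness we get an element $c\in\wh\fZ[1/\ell]$. Its image in $\wh\cR[1/\ell]$ lies in $\wh\cR$, by Lemma~\ref{L:galois}(1) and because $\wh\cR$ is reduced and flat.

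Put $\cR'=\cR\otimes_\fZ\wh\fZ$. Its ring of invariants is $\wh\fZ$, and its completion at $\overline\Phi$ is $\wh\cR$. The ideal $\{a\in\cR':ac\in\cR'\}$ is $\wh M$-stable. By faithful flatness of completion, its zero set does not contain $\overline\Phi$. As $\overline\Phi$ is semisimple, its orbit is the unique closed orbit over the closed point of $\mathrm{Spec}\,\wh\fZ$. So the zero set misses this whole fibre. Its image in $\mathrm{Spec}\,\wh\fZ$ is closed \cite{Ses}, and is therefore empty. Hence $c\in\cR'$, and being invariant, $c\in\wh\fZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By Lemma~\ref{L:upperC} we have to show $1/\sP^U\in\cL(\pi,r)$. Regard $\sQ$ as an element of $\fZ[T]$. By Lemmas~\ref{L:galois}(3) and~\ref{L:descent}, $g=\sQ\sH$ lies in $\wh\fZ[T]$.

Consider the gluings of parameters for $M$ lying on our component. Up to $\wh M$-conjugacy they fall into finitely many classes $(\Phi'_u,N)$, where $u$ twists each concatenated string by an unramified character. We choose the base points integral. Each class gives a finite $\fZ$-algebra $B=\cO[u^{\pm1}]$ and a divisor $\sP_B=\sP(\Phi'_u,N,T)$ of $\sQ$ in $B[T]$. The leading coefficient of $\sQ/\sP_B$ is a unit. Put
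\[\mathfrak a=\ker\Big(\fZ[T]\longrightarrow\prod_BB[T]/(\sQ/\sP_B)\Big).\]
The ring $B\otimes_\fZ\wh\fZ$ is a product of power series rings, and its $\ql$-points give elements of $\mathcal D$. By Lemma~\ref{L:galois}(3), the remainder of $g$ modulo $\sQ/\sP_B$ vanishes at all these points, so it is zero. By flatness of $\wh\fZ$, we get $g\in\mathfrak a\otimes_\fZ\wh\fZ$. Hence some $g'\in\mathfrak a$ has the same value in $\fl[T]$ at $\overline\Phi$ as $g$.

Grade $\fZ[T]$ by the degree on $\fZ$ and $\deg T=-1$. The ideal $\mathfrak a$ is homogeneous, so $g'$ is a finite sum of elements $g_a\in\mathfrak a$ of degree $a$. Let $K_M$ be an open pro-$p$ subgroup with $\rho_M^{K_M}\neq0$. Expand $g_a/\sQ=\sum_jc_{a,j}T^j$, where $c_{a,j}\in\fZ$ has degree $a+j$. By (b),
\[\phi^{(a)}=\sum_jc_{a,j}\,e_{K_M}\]
belongs to $\cA(M,\zl)$, and its zeta integral on an irreducible representation is the value of $T^a(g_a/\sQ)e_{K_M}$. By the definition of $\mathfrak a$, the function $\phi^{(a)}$ is $P$-bounded.

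The ring $\fZ$ acts on $\rho_M$ by evaluation at $\overline\Phi$, since $\rho_M$ occurs in the reduction of a representation whose parameter lifts $\overline\Phi$. By Proposition~\ref{P:transfer}, $\cL(\pi,r)$ contains each $(g_a/\sQ)(\overline\Phi)$. It therefore contains their sum $(g/\sQ)(\overline\Phi)=\rl(\sH(\Phi))$, which is $1/\sP^U$ by Lemma~\ref{L:galois}(4).
\end{proof}

\begin{ex}
The formula of Theorem~\ref{T:C} does not hold for all $\ell$ and $r$. Let $q$ be odd and let $\ell>3$ divide $q+1$. Take $G=\gl_2(\F)\times\gl_1(\F)$ and $r=\mathrm{Sym}^k\otimes\std$ with $k=q^2-1$, and let $z$ be the inclusion of the second factor. Let $\pi=\rho\otimes1$, with $\rho$ supercuspidal of level zero. Then $U$ is a non-zero multiple of $(\mathrm{diag}(1,-1),0)$, so $\ker r(U)$ is a line and $\deg\sP^U\le1$.

The $\ell$-block of $\gl_2(\mathbb F_q)$ containing the type of $\rho$ has only cuspidal characters. Let $\varepsilon\in\cH(G,\zl)$ be the product of its inflated idempotent with the idempotent of $\mathfrak o_\F^\times\subseteq\gl_1(\F)$. An irreducible $\ql$-representation not killed by $\varepsilon$ has parameter $(\Ind\,\theta,\chi)$, where $\theta$ is a tame character of the unramified quadratic extension and $\chi$ is unramified. Its composite with $r$ contains the unramified representation $\Ind(\theta^k)\otimes\chi$. The $L$-factor of the latter is $(1-aT^2)^{-1}$, where $a$ is the scalar by which the central element $c=(\varpi^k,\varpi^2)$ acts. Hence $\sum_{j\ge0}c^j\varepsilon$ lies in $\cS_r(\zl)$. Since $\pi(\varepsilon)\neq0$, we conclude that $\deg\sP(\pi,r,T)\ge2$.
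\end{ex}

\end{document}
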